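\documentclass{article}

\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A short proof of Dirac's theorem for linear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    Im and Lee proved that minimum degree $\frac{n}{k}+C$ forces an $n$-vertex $k$-uniform linear hypergraph to have a matching that misses at most $\ve n$ vertices, provided that $C$ and $n$ are large in terms of $\ve$ and $k$.
    Their argument rests on Farkas' lemma, a regularization lemma for fractional matchings, and the Pippenger--Spencer theorem.
    We give a short proof from first principles, with no nibble and no concentration inequality.
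    One extremal choice produces a subhypergraph of bounded degree and large girth, and in it we sample a matching whose expected size is computed exactly.
    The proof allows $C=0$, and it also yields the theorem of Im and Lee on hypertree tilings.
\end{abstract}

\section{Introduction}\label{sec:intro}

A large part of extremal graph theory asks which degree conditions force a spanning subgraph.
The model result is Dirac's theorem~\cite{Dirac}, by which minimum degree $n/2$ guarantees a perfect matching in a graph of even order $n$.
For \emph{$k$-graphs}, that is, hypergraphs whose edges all have size $k$, the corresponding codegree threshold was found by R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}.

The problem changes character when the host is \emph{linear}, meaning that no two vertices lie in more than one common edge.
Here one has to settle for almost spanning structures, even in Steiner triple systems; see Montgomery~\cite{Montgomery} for matchings and Im, Kim, Lee, and Methuku~\cite{IKLM} for hypertrees in these systems.
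A linear $k$-graph that is nearly regular of large degree has an almost perfect matching by the theorems of Frankl and R\"odl~\cite{FR} and of Pippenger and Spencer~\cite{PS}, which come from the nibble method.
Im and Lee~\cite{IL} replaced regularity by an asymptotically optimal bound on the minimum degree.

\begin{theorem}[Im--Lee {\cite[Theorem 1.2]{IL}}]\label{thm:IL}
    Given $\ve>0$ and $k\geq 2$, there are $C$ and $n_0$ such that every linear $k$-graph $H$ on $n\geq n_0$ vertices with $\delta(H)\geq \frac{n}{k}+C$ has a matching covering at least $(1-\ve)n$ vertices.
\end{theorem}

Their proof, the only one known to us, has three stages.
Farkas' lemma gives perfect fractional matchings in $H$.
A lemma of Lee~\cite{Lee} combines many of these into one with small weights, which is then viewed as a regular multi-hypergraph.
The Pippenger--Spencer theorem finally supplies the matching.
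The aim of this note is to prove Theorem~\ref{thm:IL} directly, quoting no result at all.

\subsection{Main theorems}

It costs nothing to treat every range of the minimum degree at once.

\begin{theorem}\label{thm:matching}
    Given $\ve>0$ and $k\geq 2$, there is $d_0$ with the following property.
    If $d\geq d_0$ is a real number and $H$ is a linear $k$-graph with at least $kd$ vertices and $\delta(H)\geq d$, then $H$ has a matching with at least $(1-\ve)d$ edges.
\end{theorem}

The case $d=n/k$ is Theorem~\ref{thm:IL} with $C=0$.
Im and Lee also extended their theorem from matchings to tilings by a fixed hypertree~\cite[Theorem 1.4]{IL}.
With one more step, our argument recovers this extension, again with $C=0$.

\begin{theorem}\label{thm:tiling}
    Given $\ve>0$, $k\geq 2$ and a linear $k$-hypertree $T$, there is $n_0$ such that every linear $k$-graph $H$ on $n\geq n_0$ vertices with $\delta(H)\geq \frac{n}{k}$ has vertex-disjoint copies of $T$ covering at least $(1-\ve)n$ vertices.
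\end{theorem}

Theorem~\ref{thm:matching} is the combination of two lemmas, in which $\Delta$ is a large constant.
Lemma~\ref{lem:girth} says that a $k$-graph of large girth and maximum degree at most $\Delta$ has a matching containing almost a $1/\Delta$ fraction of its edges.
Lemma~\ref{lem:regularization} finds such a $k$-graph inside $H$, with almost $\Delta d$ edges.
The main point is that large girth can simply be imposed as a constraint in the extremal choice that controls the degrees.
Large girth then gives exact independence, so there are no error terms to track.

Both lemmas build on earlier ideas.
The sampling rule in Lemma~\ref{lem:girth} is the $k$-uniform version of the rule that Kulkarni, Liu, Sah, Sawhney, and Tarnawski~\cite{KLSST} use for online matching in trees and locally tree-like graphs; a related rule is due to Cohen and Wajc~\cite{CW}.
We run it one color class at a time, as is customary in distributed algorithms.
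Tree-like local structure also underlies Spencer's branching process approach to hypergraph packing~\cite{Spencer}.
The extremal choice in Lemma~\ref{lem:regularization} is in the spirit of the edge degree constrained subgraphs of Bernstein and Stein~\cite{BS} and their construction by a potential function (see~\cite{HS} for hypergraphs).
The last step of that lemma, which examines the edges at a vertex of least weight, adapts the idea behind~\cite[Theorem 3.1]{IL}.

The two lemmas are proved in Sections~\ref{sec:prelim} and~\ref{sec:regularization}.
Theorems~\ref{thm:matching} and~\ref{thm:tiling} are deduced in Sections~\ref{sec:matching} and~\ref{sec:tiling}, and Section~\ref{sec:remarks} contains some final comments.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notations}

Throughout, $k\geq 2$ and $x^+=\max\{x,0\}$.
We identify a $k$-graph $F$ with its edge set, so $|F|$ is its number of edges.
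The degree of a vertex $v$ is $d_F(v)$, and $\delta(F)$ and $\Delta(F)$ are the smallest and largest degrees.

A \emph{walk} of length $\ell$ is a sequence $v_0,e_1,v_1,\dots,e_\ell,v_\ell$ of vertices and edges with $v_{i-1},v_i\in e_i$ for all $i$.
It is a \emph{path} if its terms are distinct.
A shortest walk between two vertices is a path.
A \emph{cycle} of length $\ell\geq 2$ consists of a path of length $\ell-1$ and one further edge containing both of its ends.
We say that $F$ has \emph{girth greater than $g$} if it has no cycle of length at most $g$.
A \emph{linear $k$-hypertree} is a connected $k$-graph without cycles.

\subsection{Matchings in hypergraphs of large girth}

\begin{lemma}\label{lem:girth}
    Let $0<\ve<1$ and let $\Delta\geq \ve^{-k}$ be an integer.
    Every $k$-graph $F$ with $\Delta(F)\leq\Delta$ and girth greater than $2k\Delta$ has a matching with at least $(1-\ve)|F|/\Delta$ edges.
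\end{lemma}

\begin{proof}
    Each edge meets fewer than $k\Delta$ others, so greedy coloring splits $F$ into matchings $N_1,\dots,N_{k\Delta}$.
    Put $F_i=N_1\cup\dots\cup N_{i-1}$ and $p=(1-\ve)/\Delta$.
    For $e\in N_i$, let
    \[
        q_e=\prod_{v\in e}\bigl(1-p\,d_{F_i}(v)\bigr)\geq \ve^k\geq p .
    \]
    Mark each edge $e$ independently with probability $p/q_e$.
    Starting from $M=\emptyset$, in round $i=1,\dots,k\Delta$ add to $M$ every marked edge of $N_i$ whose vertices are all still uncovered.
    Then $M$ is a matching.
    We show by induction on $i$ that $\Prob(e\in M)=p$ for every $e\in N_i$.
    This gives $\E|M|=p|F|$ and proves the lemma.

    Let $A_i(v)$ be the event that $v$ is uncovered at the start of round $i$.
    In each round, the new state of a vertex depends only on its old state, the mark of at most one edge through it, and the old states of the vertices of that edge.
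    Hence $A_i(v)$ is determined by the marks of the edges on walks in $F_i$ that start at $v$ and have length less than $i$.

    Now fix $e\in N_i$.
    For distinct $v,v'\in e$ these two sets of edges are disjoint.
    Otherwise $F_i$ would contain a path from $v$ to $v'$ of length less than $2i$, which forms with $e$ a cycle of length at most $2k\Delta$.
    So the events $A_i(v)$ for $v\in e$, together with the mark of $e$, are mutually independent.
    At most one edge through $v$ lies in $M$, so the induction hypothesis gives $\Prob(A_i(v))=1-p\,d_{F_i}(v)$.
    Therefore $\Prob(e\in M)=q_e\cdot p/q_e=p$.
\end{proof}

\section{Regularization}\label{sec:regularization}

To find a subhypergraph to which Lemma~\ref{lem:girth} applies, we take as many edges as possible while charging a penalty for degrees close to $\Delta$.

\begin{lemma}\label{lem:regularization}
    Let $0<\ve<1$, let $\Delta\geq k/\ve^2$ and $g\geq 2$ be integers, and let $d\geq (k\Delta)^{g+1}/\ve^2$.
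    If $H$ is a linear $k$-graph with at least $kd$ vertices and $\delta(H)\geq d$, then some $F\subseteq H$ of girth greater than $g$ satisfies
    \[
        \Delta(F)\leq\Delta \qquad\text{and}\qquad |F|\geq(1-\ve)^3\Delta d .
    \]
\end{lemma}

\begin{proof}
    Let $w(i)=\bigl(i-(1-\ve)\Delta\bigr)^+/(\ve\Delta)$.
    Among all $F\subseteq H$ of girth greater than $g$, choose one that maximizes
    \[
        |F|-\sum_{v\in V(H)}\ \sum_{i=1}^{d_F(v)}w(i),
    \]
    and put $y_v=w(d_F(v))$.

    Deleting an edge does not increase this quantity, so $\sum_{v\in e}y_v\leq 1$ for every $e\in F$.
    Since $w(i)>1$ for $i>\Delta$, it follows that $\Delta(F)\leq\Delta$.
    Since $w(i)=0$ for $i\leq(1-\ve)\Delta$, it also follows that
    \begin{equation}\label{eq:delete}
        |F|\geq\sum_{e\in F}\sum_{v\in e}y_v=\sum_v d_F(v)\,y_v\geq(1-\ve)\Delta\sum_v y_v .
    \end{equation}

    Call an edge of $H$ \emph{blocked} if two of its vertices are joined in $F$ by a path of length less than $g$.
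    An unblocked edge $e$ is not in $F$, and adding it keeps the girth greater than $g$.
    By maximality, $\sum_{v\in e}w(d_F(v)+1)\geq 1$.
    As $w(i+1)-w(i)\leq 1/(\ve\Delta)\leq\ve/k$, we get
    \begin{equation}\label{eq:add}
        \sum_{v\in e}y_v\geq 1-\ve\qquad\text{for every unblocked } e\in H .
    \end{equation}

    We may assume that $|F|\leq\Delta d$, as otherwise we are done.
    Then $F$ has at most $k\Delta d$ non-isolated vertices, and at most $(k\Delta)^g$ paths of length less than $g$ start at each of them.
    Because $H$ is linear, at most $(k\Delta)^{g+1}d\leq\ve^2d^2$ edges are blocked.
    So at most $\ve kd$ vertices lie in more than $\ve d$ blocked edges, and the set $U$ of all other vertices has size at least $(1-\ve)kd$.

    Choose $u\in U$ with $y_u$ smallest, and put $z_v=(y_v-y_u)^+$ for $v\in V(H)$.
    At least $(1-\ve)d$ unblocked edges $e$ contain $u$, and each has $\sum_{v\in e}z_v\geq(1-\ve-ky_u)^+$ by~\eqref{eq:add}.
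    By linearity these edges meet only in $u$, and $z_u=0$.
    Since $y_v=y_u+z_v$ on $U$ and $y_v\geq z_v$ elsewhere,
    \[
        \sum_v y_v\geq |U|\,y_u+\sum_v z_v
        \geq(1-\ve)kd\,y_u+(1-\ve)d\,(1-\ve-ky_u)=(1-\ve)^2d .
    \]
    Substituting this into~\eqref{eq:delete} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:matching}}\label{sec:matching}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
    We may assume that $\ve<1$.
    Put $\gamma=\ve/4$, $\Delta=\lceil k\gamma^{-k}\rceil$, $g=2k\Delta$ and $d_0=(k\Delta)^{g+1}/\gamma^2$.
    Apply Lemma~\ref{lem:regularization} to $H$ and Lemma~\ref{lem:girth} to the resulting $F$, both with $\gamma$ in place of $\ve$.
    This gives a matching with at least $(1-\gamma)^4d\geq(1-\ve)d$ edges.
\end{proof}

In particular, the proof of Theorem~\ref{thm:IL} is now complete.

\section{Proof of Theorem~\ref{thm:tiling}}\label{sec:tiling}

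We split the vertices at random into classes indexed by $V(T)$, find one matching for each edge of $T$, and glue these matchings together.
For paths in regular graphs, this device is folklore.

\begin{proof}[Proof of Theorem~\ref{thm:tiling}]
    Let $T$ have $t$ vertices and $m$ edges, where we may assume that $m\geq 1$ and $\ve<1$.
    As $T$ is connected and has no cycle, its edges can be listed as $f_1,\dots,f_m$ so that each $f_j$ with $j\geq 2$ meets $f_1\cup\dots\cup f_{j-1}$ in a single vertex $x_j$.
    Put $\gamma=\ve/(5m)$ and $\rho=(k-1)!/t^{k-1}\leq 1$.
    Fix an integer $\Delta$ such that $D=\rho\Delta$ is an integer and $D\geq(t/\gamma)^k$.
    For large $n$, Lemma~\ref{lem:regularization} with $d=n/k$ and with $\gamma$ in place of $\ve$ gives $F\subseteq H$ of girth greater than $2k\Delta$ such that $\Delta(F)\leq\Delta$ and $|F|\geq(1-3\gamma)\Delta n/k$.

    Place each vertex of $H$, independently and uniformly at random, into one of $t$ classes $V_x$, $x\in V(T)$.
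    Let $G_j$ consist of the edges of $F$ that have one vertex in $V_x$ for each $x\in f_j$.
    Then
    \[
        \E|G_j|=\frac{k!}{t^k}\,|F|\geq(1-3\gamma)\frac{Dn}{t}.
    \]
    Given the class of a vertex $v$, its degree in $G_j$ is either zero or, by linearity, binomial with parameters $d_F(v)$ and $\rho$.
    In both cases the mean and the variance are at most $D$, so the Cauchy--Schwarz inequality gives
    \[
        \E\bigl[(d_{G_j}(v)-D)^+\bigr]\leq\sqrt{D}\leq\gamma D/t .
    \]
    For each $v$, select $(d_{G_j}(v)-D)^+$ edges of $G_j$ through $v$, and delete all selected edges.
    What remains has maximum degree at most $D$, girth greater than $2kD$, and at least $(1-4\gamma)Dn/t$ edges in expectation.
    Applying Lemma~\ref{lem:girth} with $\gamma$ and $D$ to every outcome, we obtain matchings $M_j\subseteq G_j$ with $\E|M_j|\geq(1-5\gamma)n/t$.

    Consider copies of the hypertree $\{f_1,\dots,f_j\}$ in $H$ that send each vertex $x$ into $V_x$, and let $s_j$ be the largest number of vertex-disjoint such copies.
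    Clearly $s_1\geq|M_1|$.
    For $j\geq 2$, take $s_{j-1}$ vertex-disjoint such copies of $\{f_1,\dots,f_{j-1}\}$.
    They cover $s_{j-1}$ vertices of $V_{x_j}$, while $M_j$ covers $|M_j|$ vertices of $V_{x_j}$ and meets no other class that they use.
    At each vertex covered by both, a copy extends by an edge of $M_j$.
    Hence $s_j\geq s_{j-1}+|M_j|-|V_{x_j}|$.
    Since $\E|V_x|=n/t$ for all $x$,
    \[
        \E s_m\geq m(1-5\gamma)\frac{n}{t}-(m-1)\frac{n}{t}=(1-\ve)\frac{n}{t}.
    \]
    So some outcome yields vertex-disjoint copies of $T$ covering at least $(1-\ve)n$ vertices.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Im and Lee use their tiling theorem and a reservoir argument to embed almost spanning linear cycles, hypertrees with few leaves, and subdivisions~\cite[Theorem 1.5]{IL}.
We have not changed that deduction and do not repeat it.
It needs only the statement of the tiling theorem, so by Theorem~\ref{thm:tiling} these results no longer depend on the nibble either.

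The constants in Section~\ref{sec:matching} are explicit.
For fixed $k$, they show that Theorem~\ref{thm:matching} holds with $\ve=O\bigl((\log\log d/\log d)^{1/k}\bigr)$.
This slow rate is the price of exact independence: we ask for girth greater than $2k\Delta$, which keeps $\Delta$ below $\log d$.

\end{document}
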